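\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\PV}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Brownian Motions on Metric Graphs: Well-Posedness]{Brownian Motions on Metric Graphs with Non-Local Boundary Conditions: Well-Posedness with Sharp Universal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

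\begin{abstract}
Werner's existence theorem for Brownian motions with non-local Feller--Wentzell boundary conditions is strengthened to a well-posedness theorem. The law of the process at time $t$ is Lipschitz continuous in total variation under relative changes of the time, the edge lengths and the boundary data. The Lipschitz constants are of order $N$, $N$ and $N^{3/2}$, where $N-1$ is the largest expected number of vertices visited up to time $t$. They depend on nothing else, and all three orders are optimal. The construction is also extended to the largest class of boundary data on which it remains continuous.
\end{abstract}

\maketitle

\section{Introduction}

This article continues the study of Brownian motions on metric graphs: right continuous strong Markov processes which run as a one-dimensional Brownian motion until they reach a vertex. Throughout, $\cG$ is a metric graph with a set $\cV$ of $n$ vertices, a finite set $\cL$ of edges of lengths $\rho_l\in(0,\infty]$, and path metric $d$. No edge joins a vertex to itself. The graph may be disconnected and may have isolated vertices. The space $\cC_0^2(\cG)$ consists of those $f\in\cC_0(\cG)$ whose second derivative on the open edges extends to a function in $\cC_0(\cG)$.

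Building on Feller~\cite{Feller}, It\^o and McKean~\cite{IM}, and Kostrykin, Potthoff and Schrader~\cite{KPS}, Werner showed in \cite[Theorem~1.1]{WI} that every Brownian motion on $\cG$ is a Feller process, with generator $Af=\frac12f''$ on a subspace of
\[
 \sD_p:=\Big\{f\in\cC_0^2(\cG):\ \frac{p_3^v}{2}f''(v)=\Lambda_{p^v}f\ \text{ for all }v\in\cV\Big\},
\]
where
\[
 \Lambda_{p^v}f:=-p_1^vf(v)+\sum_{l\in\cL(v)}p_2^{v,l}f_l'(v)+\int_{\cG\setminus\{v\}}\big(f(g)-f(v)\big)\,p_4^v(dg).
\]
Here $\cL(v)$ is the set of edges at $v$, and $f'_l(v)$ is the derivative into $l$. The \emph{data} $p=(p^v)_{v\in\cV}$ consist of constants $p_1^v,p_2^{v,l},p_3^v\ge0$ and measures $p_4^v$ which integrate $1-e^{-d(v,\cdot)}$. We do not normalize them, as $p^v$ only matters up to a positive factor. The data of a Brownian motion are \emph{admissible}: at every vertex,
\[
 \sum_{l\in\cL(v)}p_2^{v,l}+p_3^v>0\qquad\text{or}\qquad p_4^v(\cG\setminus\{v\})=\infty .
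\]
The main theorem of \cite{WII} is the converse. For all admissible data there is a Brownian motion, continuous inside the edges, with $\sD(A)\subseteq\sD_p$.

That theorem does not say how the process depends on what was prescribed. We determine this dependence. For a kernel $T$ we write $\|T\|$ for its operator norm on the bounded functions, that is, the supremum over $x$ of the total variation norm of $T(x,\cdot)$. Data are compared in Hilbert's projective distance
\[
 d_H(p^v,q^v):=\inf\{r\ge0:\ c\,p^v\le q^v\le e^rc\,p^v\text{ componentwise for some }c>0\}.
\]
For $\sigma\in(0,\infty)^\cL$, stretch each edge $l$ by the factor $\sigma_l$, identify the new graph with $\cG$ linearly on each edge, and keep $p_3^v$ and $\Lambda_{p^v}$. (The reflection weights thus become $\sigma_lp_2^{v,l}$.) Objects belonging to the stretched graph carry the index $(p,\sigma)$. Finally, with $H_v$ the first entry time of the process into $v$, put
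\[
 N_p(t):=1+\sup_{x\in\cG}\EV_x\big(\#\{v\in\cV:H_v\le t\}\big)\ \le\ n+1 .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every metric graph $\cG$ and all admissible data $p$.
\begin{enumerate}
\item There is a Brownian motion with $\sD(A)\subseteq\sD_p$, and it is unique in law. It is continuous inside all edges, and $\sD(A)=\sD_p$.
\item For $t>0$, its semigroup $T^p_t$ maps $\cC_0(\cG)$ into $\sD_p$, and
\[ \|tAT_t^p\|\le C\,N_p(t). \]
\item For all admissible $q$ and all $t>0$,
\begin{align}
 \|T_t^q-T_t^p\|&\le C\,N_p(t)^{3/2}\max_{v\in\cV}d_H(p^v,q^v),\label{eq:max}\\
 \|T_t^q-T_t^p\|&\le C\sqrt n\,\sum_{v\in\cV}d_H(p^v,q^v).\label{eq:sum}
\end{align}
\item For all $\sigma\in(0,\infty)^\cL$ and all $t>0$,
\[ \|T_t^{p,\sigma}-T_t^p\|\le C\,N_p(t)\max_{l\in\cL}|\log\sigma_l|. \]
\end{enumerate}
\end{theorem}

The bounds in terms of $N_p(t)$ do not involve the size of the graph. Since $N_p(t)\le n+1$, they also give estimates which are uniform over all $t>0$, all data, and all numbers and lengths of edges. No ergodicity is assumed. We do not optimize $C$, but the orders of growth are exact:

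\begin{theorem}\label{thm:sharp}
There is $c>0$ such that the following holds for all large $n$. On every metric graph with $n$ vertices, each of the inequalities
\[
 \|tAT_t^p\|\ge cn,\qquad \|T_t^q-T_t^p\|\ge cn^{3/2}\max_vd_H(p^v,q^v)>0
\]
holds for some admissible data and some $t$. On some metric graph with $n$ vertices, $\|T_t^{p,\sigma}-T_t^p\|\ge cn\max_l|\log\sigma_l|>0$ holds for some admissible $p$ and some $\sigma,t$.
\end{theorem}

The uniform bounds also show how far admissibility can be dropped. Call $p$ \emph{degenerate} if there is a non-empty set $W\subseteq\cV$ with
\begin{equation}\label{eq:deg}
 p_1^v+\sum_{l\in\cL(v)}p_2^{v,l}+p_3^v+p_4^v(\cG\setminus W)=0\qquad\text{for all }v\in W.
\end{equation}
Admissible data are non-degenerate. Let $\cC^{1,1}$ be the space of bounded continuous functions on $\cG$ with a bounded Lipschitz derivative on every edge, and put
\[
 \|p-q\|_*:=\max_v\Big(|p_3^v-q_3^v|+\sup\big\{|\Lambda_{p^v}u-\Lambda_{q^v}u|:u\in\cC^{1,1},\ |u|,|u'|,|u''|\le1\big\}\Big).
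\]
This distance is weak. For instance, jumps of size $\e$ with weight $1/\e$ converge to reflection.

\begin{theorem}\label{thm:range}
If $p$ is non-degenerate, there is a unique semigroup $(T^p_t)_{t>0}$ of positive contractions of $\cC_0(\cG)$, norm continuous on $(0,\infty)$, whose Laplace transform is the resolvent of $f\mapsto\frac12f''$ on $\sD_p$. It is the transition function of a right continuous strong Markov process, possibly with branching points. For each $t>0$, the map $p\mapsto T_t^p$ on the non-degenerate data is locally Lipschitz from $\|\cdot\|_*$ to the operator norm. Moreover, $\|T^p_t-T^p_s\|\le C(n+1)|\log(t/s)|$, and the estimates (iii) and (iv) hold for non-degenerate data with $n+1$ in place of $N_p(t)$.

If $p$ is degenerate, the resolvent exists for no $\la>0$, and for no $t>0$ does $T_t^q$ have a limit as admissible data $q$ tend to $p$.
\end{theorem}

The equality $\sD(A)=\sD_p$ was proved for continuous processes in \cite{KPS} and for star graphs in \cite{WStar}; see also the recent treatment of star graphs by Bobrowski and Pilipenko~\cite{BP}. For general graphs it is left open in \cite{WI}. It follows from a minimum principle and is the easy part of Theorem~\ref{thm:main}. Analyticity of heat semigroups on metric graphs is known for various classes of vertex conditions, see for example \cite{Mugnolo,EKF}, but these results concern a fixed graph and fixed conditions. The instantaneous returns allowed in Theorem~\ref{thm:range} go back to \cite{Feller}.

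Our estimates have predecessors for finite Markov chains, which arise here when the process only holds at vertices and jumps between them. Yao's steepest increase theorem~\cite{Yao} is a counterpart of (ii), with the number of states in place of $N_p(t)$. Relative perturbations of the rates were studied by O'Cinneide~\cite{OC} for stationary distributions, and by Xue and Ye~\cite{XY} for $e^{tQ}$, with a condition number depending on $tQ$. Bounds in terms of the number of states do not carry over to metric graphs, because they diverge when the edges are discretized.

\section{Approach}

In section~\ref{sec:constr} we construct the process from its resolvent. The existence theorem of \cite{WII} is not used.

Section~\ref{sec:loops} proves (ii). Suppose that $X_a=X_b=y$. Then the increment of the martingale $T_{t-r}f(X_r)$ over $[a,b]$ is an increment of $T_\cdot f(y)$ in time only. A path which visits few vertices is almost covered by few such intervals, and a bounded martingale cannot move much over few intervals. This bounds the time derivative of the semigroup. Theorem~\ref{thm:range} is deduced in section~\ref{sec:range}.

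In section~\ref{sec:vertex} we change the data at one vertex. The effect is the derivative of a convolution. One of its factors is a transition probability on a doubled graph, so it is smooth by (ii). It also satisfies a universal $L^2$-estimate, proved in the appendix. Interpolation between these two facts gives the factor $N^{1/2}$.

In section~\ref{sec:complete} we sum over the vertices and treat the edge lengths. Here $N$ has to be controlled along the perturbation, which we do by stopping the process on a random set of vertices. Section~\ref{sec:sharp} contains the examples. The letters $C,C_1,C_2,\dots$ denote absolute constants, all at least $1$.

\section{Constructing and Stopping the Process}\label{sec:constr}

\subsection{Solving the Resolvent Equation}

For $\la>0$ and a bounded Borel function $f$, we look for $u\in\cC^{1,1}$ with
\begin{equation}\label{eq:bvp}
\begin{aligned}
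 \la u-\tfrac12u''&=f&&\text{a.e.\ on the edges},\\
 p_3^v\big(\la u(v)-f(v)\big)&=\Lambda_{p^v}u&&\text{for all }v\in\cV.
\end{aligned}
\end{equation}
For $f\in\cC_0(\cG)$, this says exactly that $u\in\sD_p$ and $\la u-\frac12u''=f$.

Let $U_\la^D$ be the resolvent of Brownian motion on the edges, killed on $\cV$. Let $\varphi_\la^w\in\cC_0^2(\cG)$ be the solution of $\frac12\varphi''=\la\varphi$ which equals $\1_{\{w\}}$ on $\cV$. It decreases in $\la$, and $0\le\varphi_\la^w\le e^{-\sqrt{2\la}\,d(w,\cdot)}$. The solutions of the first line of \eqref{eq:bvp} are $u=U_\la^Df+\sum_wc_w\varphi_\la^w$, and the second line becomes
\begin{equation}\label{eq:matrix}
 \sM(\la)c=\big(p_3^vf(v)+\Lambda_{p^v}U_\la^Df\big)_{v\in\cV},\qquad
 \sM_{vw}(\la):=\la p_3^v\delta_{vw}-\Lambda_{p^v}\varphi_\la^w .
\end{equation}
For $w\ne v$ we have $\sM_{vw}(\la)\le-p_4^v(\{w\})\le0$, and $|\sM_{vw}(\la)|$ decreases in $\la$. With $\varphi_\la:=\sum_w\varphi_\la^w$, which is smaller than $1$ off $\cV$, the row sums are
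\[
 s_v(\la)=p_1^v+\sum_{l\in\cL(v)}p_2^{v,l}\sqrt{2\la}\,\tanh\frac{\sqrt{2\la}\,\rho_l}{2}+\la p_3^v+\int(1-\varphi_\la)\,dp_4^v\ \ge0 .
\]
If $p$ is admissible, then $s_v(\la)\to\infty$ as $\la\to\infty$, because $p_4^v$ gives finite mass to the vertices.

\begin{lemma}\label{lem:res}
The matrix $\sM(\la)$ is invertible if and only if $p$ is non-degenerate. In this case $\sM(\la)^{-1}\ge0$, and the unique solution $U_\la^pf$ of \eqref{eq:bvp} is given by a positive kernel with $\la U_\la^p1\le1$. Equality holds if all $p_1^v$ vanish.
\end{lemma}

\begin{proof}
If $W$ satisfies \eqref{eq:deg}, the rows indexed by $W$ vanish outside the columns indexed by $W$ and have sum zero. So $\sM(\la)$ is singular.

Suppose that $\sM(\la)c\ge0$ and $\min c<0$, and let $W$ be the set where $c$ is minimal. For $v\in W$,
\[
 0\le s_v(\la)c_v+\sum_{w\ne v}\sM_{vw}(\la)(c_w-c_v),
\]
and no term on the right is positive. Hence $s_v(\la)=0$ and $p_4^v(\cV\setminus W)=0$, which is \eqref{eq:deg}. For non-degenerate $p$, therefore, $\sM(\la)c\ge0$ implies $c\ge0$, so $\sM(\la)$ has a non-negative inverse.

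Each entry of the right-hand side of \eqref{eq:matrix} is the integral of $f$ against a finite positive measure, so $U_\la^p$ is a positive kernel. Finally, $1-\la U_\la^p1=\sum_wc_w\varphi_\la^w$ with $\sM(\la)c=(p_1^v)_v$.
\end{proof}

Write $\Gamma_vu:=\frac12p_3^vu''(v)-\Lambda_{p^v}u$ for $u\in\cC_0^2(\cG)$, so that $\Gamma_v\varphi_\la^w=\sM_{vw}(\la)$.

\begin{lemma}\label{lem:approx}
Let $p$ be admissible, $W\subseteq\cV$, and let $u\in\cC_0^2(\cG)$ satisfy $\Gamma_vu=0$ for $v\notin W$. Then there are $u_j\in\sD_p$ such that $u_j\to u$ uniformly, and $u_j''\to u''$ uniformly outside every neighborhood of $W$.
\end{lemma}

\begin{proof}
The submatrix of $\sM(j)$ indexed by $W\times W$ has non-positive off-diagonal entries, and its row sums tend to infinity with $j$. Hence its inverse tends to zero. So there are coefficients $a_w(j)\to0$ such that $z_j:=u+\sum_{w\in W}a_w(j)\varphi_j^w$ satisfies $\Gamma_wz_j=0$ for $w\in W$. For $v\notin W$ we have $\Gamma_vz_j\to0$, as the off-diagonal entries of $\sM(j)$ are bounded. Now take $u_j:=z_j-\sum_{w\in\cV}(\sM(1)^{-1}\Gamma z_j)_w\varphi_1^w$, and use $|(\varphi_j^w)''|\le2je^{-\sqrt{2j}\,d(w,\cdot)}$.
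\end{proof}

\subsection{Stopping on a Set of Vertices}

Let $p$ be admissible. Lemma~\ref{lem:approx} with $W=\cV$ shows that $\sD_p$ is dense in $\cC_0(\cG)$. By Lemma~\ref{lem:res} and the Hille--Yosida theorem, $Af=\frac12f''$ on $\sD_p$ generates a Feller semigroup $T^p$. Its resolvent kernel is $U_\la^p$. Let $X$ be the associated c\`adl\`ag, quasi-left continuous strong Markov process, with cemetery $\dagger$. Functions on $\cG$ are extended by zero to $\dagger$.

For $W\subseteq\cV$, let $H_W$ be the first entry time into $W$. Let $p[W]$ arise from $p$ by turning every $w\in W$ into a \emph{trap}, that is, by setting $p_3^w=1$ and all other data at $w$ to zero.

\begin{lemma}\label{lem:stop}
The process $X$ stopped at $H_W$ has the semigroup $T^{p[W]}$. In particular, $\PV_x(H_W\le t)=T_t^{p[W]}\1_W(x)$ and $N_{p[W]}\le N_p$.
\end{lemma}

\begin{proof}
Let $f\in\cC_0(\cG)$ and $u=U_\la^{p[W]}f$. Let $\tau$ be the first entry time into the open $\e$-neighborhood of $W$. Dynkin's formula for the functions $u_j$ of Lemma~\ref{lem:approx} gives, as $j\to\infty$,
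\[
 u(x)=\EV_x\Big(\int_0^\tau e^{-\la t}f(X_t)\,dt+e^{-\la\tau}u(X_\tau)\Big).
\]
Let $\e\downarrow0$. By quasi-left continuity, the same formula holds with $\tau=H_W$. As $u=f/\la$ on $W$, its right-hand side is the resolvent of the stopped process. This process is Markov and right continuous, so its resolvent determines its semigroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The resolvent
\[ U_\la^{p[\cV]}f=U_\la^Df+\la^{-1}\sum_wf(w)\varphi_\la^w \]
is that of one-dimensional Brownian motion stopped at the ends of its edge. So $X$ is a Brownian motion on $\cG$ by Lemma~\ref{lem:stop}. The Markov property at rational times shows that it is continuous inside the edges. By \cite[Theorem~1.1]{WI}, the generator of any other Brownian motion with domain in $\sD_p$ is a Feller generator and a restriction of $A$. It therefore equals $A$.
\end{proof}

\section{Covering the Paths by Loops}\label{sec:loops}

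Fix admissible data $p$ and $t>0$, and write $N=N_p(t)$. A time interval $[a,b]$ is a \emph{loop} if $X_a=X_b$. Intervals are \emph{non-overlapping} if their interiors are disjoint. The first step below is loop erasure, which Norris, Peres and Zhai~\cite{NPZ} used in a related way for hitting times of reversible chains.

\begin{lemma}\label{lem:cover}
For $0<\delta\le t$ there are measurable functionals $L,Z$ of the path on $[0,\delta]$ with the following properties, for every $x\in\cG\cup\{\dagger\}$. We have $\EV_xL\le C_1N$ and $\EV_xZ\le\delta/200$. Almost surely, at most $L$ non-overlapping loops in $[0,\delta]$ cover this interval up to a set of measure at most $Z$.
\end{lemma}

\begin{proof}
Let $\cV'=\cV\cup\{\dagger\}$, and let $S$ be the number of points of $\cV'$ visited during $[0,\delta]$. Then $\EV_xS\le N$. We claim that, up to a set of arbitrarily small measure, $[0,\delta]$ splits into at most $S$ loops and at most $S+1$ \emph{gaps}, by which we mean open intervals on which $X$ avoids $\cV'$.

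This is clear for $S=0$. Otherwise let $a$ be the first entry time into $\cV'$, so that $X_a\in\cV'$ by right continuity, and let $b=\sup\{r\le\delta:X_r=X_a\}$. Take the gap $(0,a)$ and a loop $[a,b']$ with $b'>b-\e$. At most $S-1$ points of $\cV'$ are visited during $[b+\e,\delta]$, so the claim follows by induction.

Next we cover the gaps. For a continuous real function $w$ on $[0,h]$, put
\[ \bar w(r)=\min\Big(\max_{[0,r]}w,\ \max_{[r,h]}w\Big). \]
On each component of the open set $\{w<\bar w\}$ the function $\bar w$ is constant, and it agrees with $w$ at both ends. So the closure of each component is a loop of $w$. Let $z_K(w)$ be $h$ minus the total length of the $K$ longest components. For a one-dimensional Brownian motion $B$, the set $\{B<\bar B\}$ has full measure almost surely, by Fubini's theorem. By scaling and dominated convergence, there is an absolute constant $K$ with $\EV z_K(B)\le h/400$.

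Divide $[0,\delta]$ into $m=\lceil2000N\rceil$ closed blocks $J$ of length $h=\delta/m$. If $X$ avoids $\cV'$ on $J$, it stays in one edge, and we let $Z_J$ be $z_K$ of its coordinate on $J$. Otherwise put $Z_J=0$. The Markov property at the beginning of $J$ gives $\EV_xZ_J\le h/400$. Each gap is a union of blocks, apart from two pieces of length at most $h$. Hence we may take
\[
 L=S+Km,\qquad Z=(2S+3)h+\sum_JZ_J .
\]
Indeed, $\EV_xZ\le5Nh+\delta/400\le\delta/200$.
\end{proof}

The following lemma is a form of the jump inequality for martingales from the work of L\'epingle~\cite{Lep} and Pisier and Xu~\cite{PX}.

\begin{lemma}\label{lem:mart}
Let $Y$ be a c\`adl\`ag martingale on a compact time interval with $|Y|\le1$, and let $\gamma>0$. There is a random variable $Q$ with $\EV Q\le1$ such that, almost surely, every finite family of non-overlapping intervals $[a_i,b_i]$, $1\le i\le L$, satisfies
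\[ \sum_{i=1}^L|Y_{b_i}-Y_{a_i}|\le2\gamma L+Q/\gamma . \]
\end{lemma}

\begin{proof}
Put $\tau_0=0$ and $\tau_{j+1}=\inf\{r>\tau_j:|Y_r-Y_{\tau_j}|>\gamma\}$. The step process which equals $Y_{\tau_j}$ on $[\tau_j,\tau_{j+1})$ stays within $\gamma$ of $Y$. Let $Q$ be the sum of the squares of its jumps. Then $\EV Q\le1$ by orthogonality of martingale increments. All these jumps have size at least $\gamma$, so the step process has total variation at most $Q/\gamma$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $k=\lceil800^2C_1N\rceil$. For $0<\delta\le t$ and $f\in\sD(A^2)$,
\[
 \|\delta AT_{k\delta}f\|\le\|\delta^2A^2f\|+\tfrac1{100}\|\delta Af\|+\tfrac1{100}\|f\| .
\]
\end{lemma}

\begin{proof}
We may assume $\|f\|=1$. On $[0,k\delta]$, consider the c\`adl\`ag martingales
\[ Y_r=T_{k\delta-r}f(X_r),\qquad Y'_r=T_{k\delta-r}Af(X_r). \]
Divide $[0,k\delta]$ into $k$ windows $I$ of length $\delta$, and apply Lemma~\ref{lem:cover} in each of them. If $[a,b]\subseteq I$ is a loop, then
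\[ Y_a-Y_b=\int_a^bT_{k\delta-r}Af(X_a)\,dr . \]
The integrand differs from $Y_a'$ by at most $\delta\|A^2f\|$. Therefore
\[
 \Big|\int_a^bY_r'\,dr\Big|\le|Y_b-Y_a|+(b-a)\big(\delta\|A^2f\|+\osc_IY'\big).
\]
We sum over all loops and take expectations. By Lemma~\ref{lem:mart} with $\gamma=(kC_1N)^{-1/2}$, the increments of $Y$ contribute at most $3\sqrt{kC_1N}$. By Doob's inequality, $\EV_x\osc_IY'$ is at most four times the $L^2$-norm of the increment of $Y'$ over $I$. These increments are orthogonal, so $\sum_I\EV_x\osc_IY'\le4\sqrt k\,\|Af\|$. The uncovered times contribute at most $k\delta\|Af\|/200$. Since $\EV_xY_r'=AT_{k\delta}f(x)$ for all $r$, we obtain
\[
 k\delta\,|AT_{k\delta}f(x)|\le3\sqrt{kC_1N}+k\delta^2\|A^2f\|+\Big(4\sqrt k+\frac k{200}\Big)\delta\|Af\| .
\]
Division by $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $\delta=t/k$. Fix an integer $J\ge1$ and put $\delta_j=4^{j-J}\delta$ for $0\le j\le J$. Define contractions
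\[
 S_0=\frac1{16\delta_0}\int_0^{16\delta_0}T_s\,ds,\qquad S_{j+1}=T_{k\delta_j}S_j^2 .
\]
They commute with the semigroup and map $\cC_0(\cG)$ into $\sD(A)$. We claim that $\|\delta_jAS_j\|\le1/8$. For $j=0$ this follows from $\delta_0AS_0=(T_{16\delta_0}-I)/16$. If it holds for $j$, then Lemma~\ref{lem:interp}, applied to $S_j^2f$, and the identity $A^2S_j^2=(AS_j)^2$ yield
\[ \|\delta_jAS_{j+1}\|\le\tfrac1{64}+\tfrac1{800}+\tfrac1{100}<\tfrac1{32}. \]
This is the claim for $j+1$.

Now $S_J=T_sS_0^{2^J}$ with $s=k\sum_{j<J}2^{J-1-j}\delta_j<t$. Hence $\|\delta AT_tS_0^{2^J}\|\le1/8$. The operator $S_0^{2^J}$ is an average of operators $T_r$ with $r\le16\cdot2^{-J}\delta$, so it tends strongly to the identity as $J\to\infty$. Thus $\|AT_tf\|\le k\|f\|/(8t)$ for $f\in\sD(A)$. As $A$ is closed and densely defined, the assertion follows.
\end{proof}

Consequently, $s\mapsto T_s$ is continuously differentiable in operator norm on $(0,\infty)$. Its derivative $\dot T_s=AT_s$ is a signed kernel whose norm decreases in $s$, so
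\begin{equation}\label{eq:dot}
 \|\dot T^p_s\|\le C_2N_p(t)/s\qquad\text{for }0<s\le4t .
\end{equation}
A kernel has the same norm on $\cC_0(\cG)$ as on the bounded Borel functions, so these facts hold on the latter space too.

\section{Removing the Admissibility Condition}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For admissible data, (ii) gives $\|A^jT_t\|\le(jC(n+1)/t)^j$ for $j\ge1$. By Taylor expansion, the semigroup is bounded analytic with constants depending only on $n$; see \cite[Theorem~II.4.6]{EN}. So there are $\vartheta\in(\pi/2,\pi)$ and $K$, depending only on $n$, such that $\|zU_z^p\|\le K$ for $|\arg z|\le\vartheta$. Moreover, $T_t^p=\frac1{2\pi i}\int e^{tz}U_z^p\,dz$ along the boundary of $\{|z|\ge\la,\ |\arg z|\le\vartheta\}$, where we choose $\la=1/t$. The resolvent identity gives
\[
 U_z^p-U_z^q=\big(I+(\la-z)U_z^p\big)(U_\la^p-U_\la^q)\big(I+(\la-z)U_z^q\big),
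\]
and on the contour the outer factors have norm at most $1+2K$. So for admissible $p,q$, with a constant $K_n$ depending only on $n$,
\begin{equation}\label{eq:transfer}
 \|T_t^p-T_t^q\|\le K_n\,t^{-1}\,\|U_{1/t}^p-U_{1/t}^q\| .
\end{equation}

The functions $\varphi_\la^w$ and $U_\la^Df$ with $|f|\le1$ are uniformly bounded together with their first two derivatives. By \eqref{eq:matrix} and Lemma~\ref{lem:res}, the non-degenerate data therefore form a $\|\cdot\|_*$-open set, on which $p\mapsto U_\la^p$ is locally Lipschitz in operator norm.

Let $p$ be non-degenerate, and let $p_\e$ arise by adding $\e$ to every $p_3^v$. These data are admissible. By \eqref{eq:transfer}, $T_t^{p_\e}$ converges in norm as $\e\downarrow0$, and we call the limit $T_t^p$. Positivity, contractivity, the semigroup law and the bound on $\|T_t-T_s\|$ pass to the limit. So does \eqref{eq:transfer}, which gives the local Lipschitz property. The Laplace transform of $T^p$ is $U_\la^p$ by dominated convergence, and it determines $T^p$.

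If $p^v\le q^v\le e^rp^v$, then also $p_\e^v\le q_\e^v\le e^rp_\e^v$. Hence (iii) and (iv), which are proved for admissible data in section~\ref{sec:complete} without using the present paragraph, pass to the limit with $n+1$ in place of $N_p(t)$.

For the process we use Ray's theorem \cite[Section~III.36]{RW}. It states that a Markov resolvent on a compact metric space, which preserves the continuous functions and whose continuous $1$-supermedian functions separate points, belongs to a c\`adl\`ag strong Markov process, possibly with branching points. For $0\le f\in\cC_0(\cG)$ and $y\in[0,\infty)^\cV$, the function $u=U_1^pf+\sum_w(\sM(1)^{-1}y)_w\varphi_1^w$ is non-negative, and
\[
 u-\la U_{\la+1}^pu=U_{\la+1}^pf+\sum_w\big(\sM(\la+1)^{-1}y\big)_w\varphi_{\la+1}^w\ge0 .
\]
So $u$ is $1$-supermedian. These functions span $\cC_0^2(\cG)$, and Ray's theorem applies on $\cG\cup\{\dagger\}$.

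Finally, let $W$ satisfy \eqref{eq:deg}. A non-zero vector $c$ with $\sM(\la)c=0$ gives a non-zero $u=\sum_wc_w\varphi_\la^w\in\sD_p$ with $\la u=\frac12u''$, so the resolvent does not exist. Let $f\in\cC_0(\cG)$ equal $1$ on $W$. The vertex equations on $W$ show that $T_t^{p_\e}f=1$ on $W$. If instead we add $\e^2$ to every $p_3^v$ and $\e$ to every $p_1^v$, they give the value $e^{-t/\e}$. Both families of admissible data tend to $p$, so there is no limit.
\end{proof}

\section{Changing the Data at One Vertex}\label{sec:vertex}

This section proves the following estimate.

\begin{theorem}\label{thm:vertex}
Let $p,q$ be admissible data which agree at all vertices except $v$, and let $p^v\le q^v\le(1+\e)p^v$. Then for $t>0$, $x\in\cG$ and every Borel function $f$ with $|f|\le1$,
\[
 |T_t^qf(x)-T_t^pf(x)|\le C\e\,\big(N_p(t)+N_q(t)\big)^{1/2}\,\PV_x(H_v\le t).
\]
\end{theorem}

By Lemma~\ref{lem:stop}, the two processes have the same law up to $H_v$. By the strong Markov property and the monotonicity of $N_p$ and $N_q$, it suffices to treat $x=v$.

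We may also assume that there is no killing. As in \cite{WII}, adjoin an isolated trap $\square$, and turn every killing weight into an atom of the jump measure at $\square$. For functions vanishing at $\square$, the solutions of \eqref{eq:bvp} do not change. Hence $T_tf$ and the hitting probabilities of the old vertices do not change, and $N_p(t)$ and $N_q(t)$ grow by at most $1$.

\subsection{Decomposing the Resolvent at the Vertex}

Write $q^v=p^v+\e b$, so that $0\le b\le p^v$. Put
\[
 h_\la(y)=\EV_y(e^{-\la H_v})=\la U_\la^{p[\{v\}]}\1_{\{v\}}(y),\qquad G_\la f=U_\la^{p[\{v\}]}(f\1_{\cG\setminus\{v\}}).
\]
Then $G_\la f(v)=0$ and $\la G_\la1=1-h_\la$. For data $a$ at $v$ without killing, define
\[
 F_af=a_3f(v)+\Lambda_aG_\la f,\qquad \Phi_a(\la)=\la F_a1=\la a_3+\Lambda_a(1-h_\la).
\]
Both expressions are linear in $a$.

For each $y$, the function $\la\mapsto1-h_\la(y)$ is a Bernstein function, and it vanishes for $y=v$. Bernstein functions form a convex cone which is closed under finite-valued mixtures and pointwise limits \cite[Chapter~3]{SSV}. Hence $\Phi_a$ is a Bernstein function. This applies to $\Phi:=\Phi_{p^v}$, to $\Psi:=\Phi_b$, and to $\Phi-\Psi=\Phi_{p^v-b}$. Moreover $\Phi(\la)>0$, as otherwise $h_\la$ would solve \eqref{eq:bvp} with $f=0$.

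For any constant $c$, the function $G_\la f+ch_\la$ satisfies all equations of \eqref{eq:bvp} except possibly the one at $v$. For data $a$ at $v$, that equation reads $c\,\Phi_a=F_af$. Thus $\Phi\,U_\la^pf(v)=F_{p^v}f$ and $(\Phi+\e\Psi)U_\la^qf(v)=F_{p^v}f+\e F_bf$, which gives
\begin{equation}\label{eq:diff}
 U_\la^qf(v)-U_\la^pf(v)=\e\Big(\frac{F_bf}{\Phi}-\frac{\Psi}{\Phi}\,U_\la^qf(v)\Big).
\end{equation}

\subsection{Doubling the Graph}

Let $\wt\cG$ consist of two copies $\cG^0,\cG^1$ of $\cG$, glued at $v$. Every other vertex keeps its data within its own copy. At $v$ we take the sum of the data $p^v-b$ on $\cG^0$ and the data $b$ on $\cG^1$. The resulting data are admissible, and we mark the associated objects with a tilde.

Let $\pi\colon\wt\cG\to\cG$ be the projection. By \eqref{eq:bvp}, $\wt U_\la(f\circ\pi)=(U_\la^pf)\circ\pi$. The same holds after turning a vertex $w$ and its preimages into traps. By Lemma~\ref{lem:stop}, the set $\pi^{-1}(w)$ is therefore hit by time $t$ with the same probability as $w$, and so
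\begin{equation}\label{eq:doubleN}
 \wt N(t)\le2N_p(t).
\end{equation}

Let $\wt f$ equal $0$ on $\cG^0\setminus\{v\}$, equal $f$ on $\cG^1\setminus\{v\}$, and equal $f(v)b_3/p_3^v$ at $v$, where $0/0=0$. Then $|\wt f|\le1$. Substitution into \eqref{eq:bvp} shows that
\begin{equation}\label{eq:double}
 \wt U_\la\wt f=\1_{\cG^1}\,(G_\la f)\circ\pi+\frac{F_bf}{\Phi}\,h_\la\circ\pi .
\end{equation}
For $y\in\wt\cG$, put $k_y(r)=\wt T_r\wt1(y)$ for $r\ge0$, and $k_y(r)=0$ for $r<0$. By \eqref{eq:double}, its Laplace transform satisfies
\[
 \la\hat k_y(\la)=\1_{\cG^1}(y)\big(1-h_\la(\pi y)\big)+h_\la(\pi y)\,\frac{\Psi(\la)}{\Phi(\la)} .
\]
This identity extends analytically to $\re\la>0$, where $|h_\la|\le1$. Lemma~\ref{lem:bern} therefore gives
\begin{equation}\label{eq:L2}
 \int_\R|k_y(r+\eta)-k_y(r)|^2\,dr\le C_3\,\eta\qquad\text{for all }y\in\wt\cG,\ \eta>0 .
\end{equation}

Write $k=k_v$, so that $\la\hat k=\Psi/\Phi$, and let $g(s)=T_s^qf(v)$. Divide \eqref{eq:diff} by $\la$, use \eqref{eq:double} at $v$, and invert the Laplace transform. This gives
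\[
 \int_0^t\big(T_s^qf(v)-T_s^pf(v)-\e\wt T_s\wt f(v)\big)\,ds=-\e\,(k*g)(t).
\]
The integrand is continuous for $s>0$, so
\begin{equation}\label{eq:conv}
 T_t^qf(v)-T_t^pf(v)=\e\big(\wt T_t\wt f(v)-(k*g)'(t)\big).
\end{equation}

\subsection{Estimating the Convolution}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $M=2C_2(N_p(t)+N_q(t))$. By \eqref{eq:dot} and \eqref{eq:doubleN}, the time derivatives of $T_s^q$ and $\wt T_s$ have norm at most $M/s$ for $s\le4t$. In view of \eqref{eq:conv}, it suffices to show that $|(k*g)'(t)|\le21\sqrt{C_3M}$.

Put $\eta=t/M$ and $\bar k_y(r)=\eta^{-1}\int_0^\eta k_y(r+s)\,ds$, and write $\bar k=\bar k_v$. By \eqref{eq:L2},
\begin{equation}\label{eq:avg}
 \|k_y-\bar k_y\|_{L^2(\R)}\le\sqrt{C_3t/M},\qquad \|\bar k_y'\|_{L^2(\R)}\le\sqrt{C_3M/t}.
\end{equation}
Let $\chi$ equal $1$ on $[t/2,2t]$, vanish outside $[t/4,4t]$, and be linear in between. The function $g_1=\chi g$ satisfies $\|g_1\|_{L^2}\le2\sqrt t$ and $\|g_1'\|_{L^2}\le16M/\sqrt t$. Splitting $g=g_1+(1-\chi)g$, we get
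\[
 (k*g)'(t)=\int_\R k(r)g_1'(t-r)\,dr+\int_0^{t/2}k'(t-s)\big(1-\chi(s)\big)g(s)\,ds .
\]

After an integration by parts, the first integral equals
\[
 \int_\R(k-\bar k)(r)\,g_1'(t-r)\,dr+\int_\R\bar k'(r)\,g_1(t-r)\,dr .
\]
By \eqref{eq:avg} and the Cauchy--Schwarz inequality, its modulus is at most $18\sqrt{C_3M}$.

For the second integral, let $\nu$ be the signed measure $\frac{d}{ds}\wt T_s(v,\cdot)$ at $s=t/2$. Its total variation is at most $2M/t$. The semigroup law gives, for $r>0$,
\[
 k'(t/2+r)=\int k_y(r)\,\nu(dy),\qquad \bar k'(t/2+r)=\int\bar k_y(r)\,\nu(dy).
\]
Minkowski's inequality and \eqref{eq:avg} now yield
\[
 \|k'\|_{L^2(t/2,\infty)}\le\|\bar k'\|_{L^2(\R)}+\frac{2M}t\sup_y\|k_y-\bar k_y\|_{L^2(\R)}\le3\sqrt{C_3M/t}.
\]
So the second integral has modulus at most $3\sqrt{C_3M}$.
\end{proof}

\section{Completing the Proof of the Main Theorem}\label{sec:complete}

Fix $t>0$. Theorem~\ref{thm:vertex} involves the number of vertices visited by the perturbed process. The next lemma removes this dependence.

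\begin{lemma}\label{lem:traps}
Let $X^\theta$, $0\le\theta\le1$, be Brownian motions with admissible data on $\cG$ or on stretched copies of $\cG$. Let $N_\theta$ be the value of $N(t)$ for $X^\theta$. Let $T^\theta$ be the semigroup of $X^\theta$, and $T^{\theta,W}$ that of $X^\theta$ stopped at $H_W$. Suppose that $\theta\mapsto N_\theta$ is continuous and that, for some $\kappa,\alpha>0$,
\[
 \|T_t^{\theta,W}-T_t^{0,W}\|\le\kappa\max_{\theta'\le\theta}N_{\theta'}^\alpha\qquad\text{for all }\theta\in[0,1],\ W\subseteq\cV .
\]
Then $\|T_t^1-T_t^0\|\le16\kappa(20N_0)^\alpha$.
\end{lemma}

\begin{proof}
The left-hand side is at most $2$, so we may assume $\kappa(20N_0)^\alpha\le1/8$. By the case $W=\emptyset$, it suffices to show that $N_\theta$ never reaches $20N_0$. Suppose that it first does so at $\theta$. Then
\[
 \PV_x^\theta(H_W\le t)\le\PV_x^0(H_W\le t)+\tfrac18\qquad\text{for all }x\text{ and }W .
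\]
Let $K=\lceil8N_0\rceil$, and let $R$ be the number of vertices visited up to time $t$. Average the last inequality over a random set $W$ which contains each vertex independently with probability $1/K$. This gives
\[
 (1-e^{-1})\,\PV_x^\theta(R\ge K)\le\EV_x^\theta\big(1-(1-1/K)^R\big)\le\frac{N_0}K+\frac18\le\frac14 .
\]
So $\PV_x^\theta(R\ge K)\le1/2$ for all $x$. The strong Markov property, applied when $jK$ distinct vertices have first been visited, yields $\PV_x^\theta(R\ge jK)\le2^{-j}$ by induction. Hence $N_\theta\le1+2K\le19N_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Put $d_v=d_H(p^v,q^v)$. We may assume that all $d_v\le1$, as otherwise both bounds are trivial. After rescaling each $q^v$, we have $p^v\le q^v\le(1+2d_v)p^v$. Changing the data one vertex at a time and applying Theorem~\ref{thm:vertex} with $N\le n+1$ proves \eqref{eq:sum}.

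For \eqref{eq:max}, put $\e=2\max_vd_v$, $p_\theta=p+\theta(q-p)$ and $N_\theta=N_{p_\theta}(t)$. By Lemma~\ref{lem:stop} and the norm continuity obtained from \eqref{eq:transfer}, the probabilities $\PV_x(H_v\le t)$ depend continuously on the data, uniformly in $x$. In particular, $N_\theta$ is continuous.

For $\theta<\theta'$ we have $p_\theta\le p_{\theta'}\le(1+(\theta'-\theta)\e)p_\theta$. Pass from $p_\theta$ to $p_{\theta'}$ one vertex at a time. All intermediate data tend to $p_\theta$ as $\theta'\downarrow\theta$. So Theorem~\ref{thm:vertex} gives, for $|f|\le1$,
\[
 \limsup_{\theta'\downarrow\theta}\frac{|T_t^{p_{\theta'}}f(x)-T_t^{p_\theta}f(x)|}{\theta'-\theta}
 \le C\e N_\theta^{1/2}\sum_v\PV_x^\theta(H_v\le t)\le C\e N_\theta^{3/2}.
\]
The function $\theta\mapsto T_t^{p_\theta}f(x)$ is continuous, so this bound on its Dini derivatives implies
\[ \|T_t^{p_\theta}-T_t^p\|\le C\e\max_{\theta'\le\theta}N_{\theta'}^{3/2}. \]
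The same argument applies to the data $p_\theta[W]$, and $N_{p_\theta[W]}(t)\le N_\theta$. Lemma~\ref{lem:traps} with $\alpha=3/2$ proves \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iv)]
We may assume $\e:=\max_l|\log\sigma_l|\le1$. Let $\beta$ equal $\sigma_l^2-1$ on the open edge $l$ and $0$ on $\cV$, so that $|\beta|\le7\e$. In the coordinates of $\cG$, the function $u=U_\la^{p,\sigma}f$ satisfies $\sigma_l^2(\la u-f)=\frac12u''$ on $l$, together with the vertex equations of \eqref{eq:bvp}. Hence
\[ U_\la^{p,\sigma}f=U_\la^p\big(f+\beta f-\la\beta\,U_\la^{p,\sigma}f\big). \]
Write $T=T^p$ and $S=T^{p,\sigma}$. Inverting the Laplace transform as for \eqref{eq:conv}, and splitting the convolution at $t/2$, we get
\begin{align*}
 S_t-T_t&=T_t\beta-\frac d{dt}\int_0^tT_{t-s}\,\beta\,S_s\,ds\\
 &=T_t\beta-T_{t/2}\,\beta\,S_{t/2}-\int_0^{t/2}\big(\dot T_{t-s}\,\beta\,S_s+T_s\,\beta\,\dot S_{t-s}\big)\,ds .
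\end{align*}
By \eqref{eq:dot}, applied on both graphs,
\begin{equation}\label{eq:stretch}
 \|T_t^{p,\sigma}-T_t^p\|\le C\e\big(N_p(t)+N_{p,\sigma}(t)\big).
\end{equation}

Now let $X^\theta$ belong to the stretching factors $(\sigma_l^\theta)_l$. Apply \eqref{eq:stretch} to the data $p[\{v\}]$ on two of these graphs, using $N\le n+1$. This shows that $N_\theta$ is continuous. Applied to the data $p[W]$, \eqref{eq:stretch} gives the other hypothesis of Lemma~\ref{lem:traps}, with $\alpha=1$ and $\kappa=2C\e$. The lemma completes the proof.
\end{proof}

\section{Attaining the Bounds}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the approximation in section~\ref{sec:range}, a Lipschitz constant in $\log t$, in the data or in $\log\sigma$ which is valid for all admissible data on a graph is valid for all non-degenerate data. So it suffices to give non-degenerate examples. We may use complex functions, as they do not change the norm of a real kernel.

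\emph{Time and data.} Let $m=\lfloor(n-1)/2\rfloor$. We use a cycle with one long and $m$ short holding times. Put $\theta_0=m^{-1/2}$ and $\theta_j=(2\pi-\theta_0)/m$ for $1\le j\le m$. Choose $\tau>0$ such that the numbers $\gamma_j=\cos\theta_j+\tau\sin\theta_j$ have product $1$. Since
\[ \prod_j\gamma_j\ge(1+2\pi\tau)\exp\Big(-\sum_j\theta_j^2\Big)\qquad\text{and}\qquad\sum_j\theta_j^2=O(1/m), \]
we have $\tau=O(1/m)$ and $\sum_j|\log\gamma_j|=O(1/m)$. Put $a_j=\sin\theta_j/\gamma_j$ and $\mu=i-\tau$. Then $1+a_j\mu=e^{i\theta_j}/\gamma_j$, and these numbers have product $1$.

With indices modulo $m+1$, let $(Qu)_j=(u_{j+1}-u_j)/a_j$. Define $r_0=1$, $r_{j+1}=(1+a_j\mu)r_j$ and $\ell_j=a_j/r_{j+1}$. Then $Qr=\mu r$ and $\ell Q=\mu\ell$. As $m\to\infty$,
\[ \|r\|_\infty\to1,\qquad\|\ell\|_1\to2\pi,\qquad|\ell_0|\sim m^{-1/2}. \]

Choose distinct vertices $v_0,\dots,v_m,w_1,\dots,w_m$, write $w_{m+1}=v_1$, and make any remaining vertex a trap. For $\e\ge0$, define data $p(\e)$ whose only non-zero entries at these vertices are
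\begin{align*}
 &p_3^{v_j}=a_j,&&p_4^{v_j}=\delta_{v_{j+1}}&&(1\le j\le m),\\
 &p_3^{v_0}=2^{-m}a_0,&&p_4^{v_0}=\delta_{w_1},\\
 &&&p_4^{w_j}=\delta_{v_0}+e^\e\delta_{w_{j+1}}&&(1\le j\le m).
\end{align*}
They are non-degenerate, and $\max_vd_H(p(\e)^v,p(0)^v)=\e$. The equation of \eqref{eq:bvp} at $w_j$ reads
\[ u(w_j)-u(v_0)=\frac{e^\e}{1+e^\e}\big(u(w_{j+1})-u(v_0)\big). \]
Eliminating the values $u(w_j)$ shows that the semigroup acts on $\{v_0,\dots,v_m\}$ as $e^{tQ_\e}$. Here $Q_\e$ is $Q$ with row $0$ multiplied by $(2e^\e/(1+e^\e))^m$. This factor has derivative $m/2$ at $\e=0$, so
\[
 \ell\,\Big(\frac{d}{d\e}\Big|_{\e=0}e^{tQ_\e}\Big)\,r=t\,e^{t\mu}\,\frac m2\,\mu\,\ell_0 .
\]
For $t=m$, the number $|e^{t\mu}|=e^{-m\tau}$ is bounded below. Hence the derivative has norm at least a constant times $m^{3/2}$. For the same $t$, the norm $\|tQe^{tQ}\|\ge t|\mu|e^{-m\tau}$ is at least a constant times $m$. This proves the first two assertions.

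\emph{Edge lengths.} Take $m=\lfloor n/2\rfloor$ disjoint edges $[-1,1]$, indexed modulo $m$, and an isolated trap if $n$ is odd. At both ends of edge $j$, let $p_4$ be the unit mass at the midpoint of edge $j+1$, and let all other data vanish. These data are non-degenerate. If all edges are stretched by the same factor $\sigma$, then $T_t^{p,\sigma}=T^p_{t/\sigma^2}$.

Let $\zeta=e^{2\pi i/m}$. Since $\cosh\sqrt{2\mu}=1+\mu+O(\mu^2)$, the equation $\cosh\sqrt{2\mu}=\zeta$ has a root $\mu=2\pi i/m+O(m^{-2})$. The function $u$ which equals $\zeta^j\cosh(\sqrt{2\mu}\,x)$ on edge $j$, and $0$ at the trap, lies in $\sD_p$ and satisfies $\frac12u''=\mu u$. Hence $T_t^pu=e^{t\mu}u$. For $t=m^2$, the derivative of $e^{t\mu/\sigma^2}$ at $\sigma=1$ has modulus $2t|\mu||e^{t\mu}|$, which is at least a constant times $m$.
\end{proof}

\appendix

\section{Quotients of Bernstein Functions}

A Bernstein function has a unique representation
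\[ \Phi(\la)=a\la+\int_{(0,\infty]}(1-e^{-\la x})\,\Pi(dx) \]
with $a\ge0$ and $\int(1\wedge x)\,\Pi(dx)<\infty$, see \cite[Theorem~3.2]{SSV}. This formula extends $\Phi$ analytically to $\re\la>0$, where $\re\Phi(\la)\ge\Phi(\re\la)$. The proof below rests on the local integrability of $\re(1/\Phi)$, a familiar tool in the potential theory of L\'evy processes (see \cite{Kesten}).

\begin{lemma}\label{lem:bern}
Let $\Phi\not\equiv0$, $\Psi$ and $\Phi-\Psi$ be Bernstein functions. Let $k$ be a bounded Borel function on $\R$ which vanishes on $(-\infty,0)$, and suppose that $|\la\hat k(\la)|\le2+|\Psi(\la)/\Phi(\la)|$ for $\re\la>0$. Then
\[ \int_\R|k(r+\eta)-k(r)|^2\,dr\le C_3\,\eta\qquad\text{for all }\eta>0 . \]
\end{lemma}

\begin{proof}
Fix $\e>0$ and write $\la=\e+i\omega$. For $\Omega>0$ and $|\la|\le\Omega$, put
\[
 \kappa=a+\int_{(0,1/\Omega]}x\,\Pi(dx),\qquad J(\la)=\int_{(1/\Omega,\infty]}|1-e^{-\la x}|\,\Pi(dx).
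\]
If $|z|\le1$ and $\re z\ge0$, then $(1-e^{-z})/z=\int_0^1e^{-sz}\,ds$ has modulus at most $1$ and real part at least $e^{-1}\cos1>1/6$. By uniqueness of the representation, the drift and the measure of $\Psi$ are dominated by $a$ and $\Pi$. Therefore $|\Psi|\le|\la|\kappa+J$ and $|\Phi|\ge|\la|\kappa/6-J$, so that
\[ |\Psi(\la)|\le6|\Phi(\la)|+7J(\la). \]
We have $\Pi((1/\Omega,\infty])\le2\Phi(\Omega)$, and $|1-w|^2\le2\re(1-w)$ for $|w|\le1$. The Cauchy--Schwarz inequality thus gives $J(\la)^2\le4\Phi(\Omega)\re\Phi(\la)$. Hence
\[
 \Big|\frac{\Psi(\la)}{\Phi(\la)}\Big|^2\le72+392\,\Phi(\Omega)\re\frac1{\Phi(\la)}\qquad\text{for }|\la|\le\Omega .
\]

The function $\re(1/\Phi)$ is positive, bounded and harmonic on $\re\la\ge\e$. Poisson's formula at the point $\e+\Omega$ yields
\[
 \int_{-\Omega}^\Omega\re\frac1{\Phi(\e+i\omega)}\,d\omega\le\frac{2\pi\Omega}{\Phi(\e+\Omega)}\le\frac{2\pi\Omega}{\Phi(\Omega)} .
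\]
Consequently, $\int_{|\la|\le\Omega}|\la\hat k(\la)|^2\,d\omega\le C\Omega$ for all $\Omega>0$.

By Plancherel's theorem and the bound $|1-e^{-\la\eta}|\le\min(\eta|\la|,2)$,
\[
 \int_\R e^{-2\e r}|k(r)-k(r-\eta)|^2\,dr\le\frac1{2\pi}\int_\R|\la\hat k(\la)|^2\min\Big(\eta^2,\frac4{|\la|^2}\Big)\,d\omega .
\]
The region $|\la|\le1/\eta$ contributes at most $C\eta$. For $j\ge0$, the region $2^j<\eta|\la|\le2^{j+1}$ contributes at most $8C\eta\,2^{-j}$. Summing and letting $\e\downarrow0$ proves the lemma.
\end{proof}

\end{document}
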